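\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Offline}{\textsc{OfflineCap}}
\newcommand{\Online}{\textsc{OnlineCap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Sharp Rates for Differentially Private Change-Point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately and how quickly a change from a known distribution $P_0$ to a known distribution $P_1$ can be found under $\eps$-differential privacy. Offline, the smallest error achievable with probability $1-\beta$ is asymptotic to $\log(1/\beta)/(2C_\eps)$, where $C_\eps$ is a private analogue of the Chernoff information. The underlying finite-sample bounds hold for all $P_0,P_1,\eps$ and do not depend on the length of the data. For bounded $\eps$ we find the optimal failure probability itself up to a constant factor: at tolerance $\alpha$, it is the error of the best private test on $2\alpha+1$ samples. We show that this equivalence fails without a bound on $\eps$. Online, we determine the optimal detection delay to first order, and approach the optimal delay and the optimal accuracy simultaneously with a single privacy budget.
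\end{abstract}

\section{Introduction}

A stream of records follows a distribution $P_0$ until an unknown time $k^*$, and a distribution $P_1$ from then on. An analyst would like to say when the switch happened and, if records are still arriving, to say so promptly. When each record describes a person, the announcement can reveal sensitive information. Cummings, Krehbiel, Mei, Tuo and Zhang \cite{CKMTZ18} therefore asked for change-point detectors that are {\em differentially private}.

Suppose that $\log(P_1/P_0)$ ranges over an interval of finite length $A$, and let $C_{KL}$ be the smaller of the two Kullback--Leibler divergences between $P_0$ and $P_1$. The main theorem of \cite{CKMTZ18} gives an $\eps$-differentially private estimate of $k^*$ whose error, with probability $1-\beta$, is at most
\begin{equation}\label{eq.old}
\max\left\{\frac{8A^2}{C_{KL}^2}\log\frac{64}{3\beta},\ \frac{4A}{C_{KL}\,\eps}\log\frac{16}{\beta}\right\}.
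\end{equation}
We remove the assumption on $A$, find the best possible coefficient of $\log(1/\beta)$, and solve the corresponding online problem.

\subsection{Related work}

The non-private theory goes back to \cite{Page54,Hinkley70,Lorden71,Pollak85}, and large deviations of the minimax risk were considered in \cite{Kor97}. Yadav, Cadir, Shkel and Gastpar \cite{YCSG26} recently gave finite-sample bounds in terms of the Chernoff information $I_{ch}$. They show that maximum likelihood errs by more than $\alpha$ with probability at most $2e^{-(\alpha+1)I_{ch}}$, and that no estimator beats $e^{-(2\alpha+1)I_{ch}-O(\sqrt\alpha)}$. They also treat local privacy, a more restrictive model than ours.

The best private offline result that we know of is due to Canonne, Kamath, McMillan, Smith and Ullman \cite{CKMSU19}. They characterize, up to constants, the number $SC_\eps$ of samples needed to test $P_0$ against $P_1$ privately. By a reduction to testing they obtain error $O(SC_\eps\log(1/\beta))$ for all $P_0,P_1$, and they observe that this is optimal up to a constant factor when $\beta$ is constant.

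In the online setting, Xie and Zhang \cite{XZ25} give a private CUSUM rule for $A<\infty$. At average run length $\gamma$, its delay is at most $(1+o(1))\max\{1,2A/\eps\}\log\gamma/D_{KL}(P_1\|P_0)$. They leave the optimal delay for $\eps<2A$ as an open question.

We build on several existing ideas. Clamped likelihood ratios are due to Huber \cite{Huber65} and were brought to private testing in \cite{CKMSU19}. Lower bounds by coupling and group privacy appear in \cite{ASZ18,CKMSU19}. The quantity $D_\eps$ below, its optimizer and the associated coupling are due to Jacobsen, Gonzalez, Brown, Fawaz and Ramdas \cite{JGBFR26}, who show that $D_\eps$ is the optimal growth rate of private e-values. Our offline algorithm starts from a relative of the exponential mechanism \cite{MT07}, built from a smoothed form of the max--min formula of isotonic regression. Our online algorithm pays little for rounds in which it does not halt, as in the sparse vector technique \cite{DNRRV09}. Our online lower bound adapts Lai's change of measure \cite{Lai98}.

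\subsection{Our results}

Write $\Delta(f)=\sup f-\inf f$ for a function $f$ of one data point, and $\E_i$ for expectation under $P_i$. Our rates are governed by
\begin{align}
C_\eps&=\sup_{\Delta(f)\le\eps}\ \sup_{s,t\in[0,1]}\ \min\left\{-\log\E_0e^{sf},\ -\log\E_1e^{-tf}\right\},\label{eq.C}\\
D_\eps&=\sup_{\Delta(f)\le\eps}\ \left\{\E_1f-\log\E_0e^{f}\right\}.\label{eq.D}
\end{align}
We call $C_\eps$ the {\em private Chernoff information}. Both suprema are attained by clamped multiples of the log-likelihood ratio.

\paragraph{Private offline change-point detection.} Let $\beta^*$ be the least worst-case probability with which an $\eps$-differentially private algorithm misses $k^*$ by more than $\alpha$. For all $P_0\ne P_1$, all $\eps>0$ and any number $n>2\alpha+1$ of data points, Theorems~\ref{thm.acc} and~\ref{thm.lower} give
\begin{equation}\label{eq.main}
\frac{e^{-(2\alpha+2)C_\eps}}{500\,(1+(2\alpha+2)C_\eps)^2}\ \le\ \beta^*\ \le\ 2^{18}\,e^{-(2\alpha+1)C_\eps}.
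\end{equation}
The upper bound is achieved by \Offline\ (Algorithm~\ref{alg.offline}) in $O(n\log n)$ arithmetic operations. When $\eps\ge A$ we have $C_\eps=I_{ch}$, so this private algorithm also closes the factor of two between the non-private exponents in \cite{YCSG26}.

\paragraph{Localization versus testing.} One would like to close the polynomial gap in \eqref{eq.main}, and to say that locating a change is exactly as hard as testing $P_0$ against $P_1$. We prove that for $\eps\le\eps_0$, the probability $\beta^*$ equals the optimal private testing error on $2\alpha+1$ samples up to a factor depending only on $\eps_0$ (Theorem~\ref{thm.equiv}). We also prove that no single factor works for all $\eps$ (Theorem~\ref{thm.counter}).

\paragraph{Private online change-point detection.} The optimal delay at average run length $\gamma$ is $(1+o(1))\log\gamma/D_\eps$ for all $P_0\neq P_1$ and $\eps>0$ (Corollary~\ref{cor.online}). This answers the question of \cite{XZ25} to first order. On halting, \Online\ (Algorithm~\ref{alg.online}) also reports an estimate of $k^*$. Its delay and its accuracy are both within a factor $1+\eta$ of optimal in the leading term, for any fixed $\eta>0$ (Theorem~\ref{thm.onlineacc}). We do not determine the second-order term of the delay.

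\section{Preliminaries}

\subsection{Change-point background}

Data points lie in a standard Borel space $\X$. We fix $P_0\neq P_1$, identify them with their densities, and put $L=\log(P_1/P_0)\in[-\infty,\infty]$, with $\log\frac00=0$. Under $\Pr_{k}$, the entries of $X=(x_1,\dots,x_n)$ are independent, with $x_i\sim P_0$ for $i<k$ and $x_i\sim P_1$ for $i\ge k$. Applied to a function of several points, $\E_0$ and $\E_1$ refer to i.i.d.\ samples. We write $[z]_a^b=\max\{a,\min\{z,b\}\}$.

\begin{definition}
For an integer $\alpha\ge0$, an estimator $\tilde k$ is {\em $(\alpha,\beta)$-accurate} if $\Pr_{k^*}[|\tilde k-k^*|>\alpha]\le\beta$ for every $k^*\in[n]$. Let $\beta^*_\eps(n,\alpha)$ be the infimum of such $\beta$ over $\eps$-differentially private estimators.
\end{definition}

If $n\le2\alpha+1$, the constant output $\min\{n,\alpha+1\}$ never fails.

\subsection{Differential privacy background}

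Databases are {\em neighbors} if they differ in at most one entry. The {\em sensitivity} $\Delta(u)$ of a statistic is the supremum of $|u(X)-u(X')|$ over neighbors.

\begin{definition}[\cite{DMNS06}]
An algorithm $\mathcal M$ is {\em $(\eps,\delta)$-differentially private} if $\Pr[\mathcal M(X)\in S]\le e^\eps\Pr[\mathcal M(X')\in S]+\delta$ for all neighbors $X,X'$ and all events $S$. We omit $\delta$ when it is zero.
\end{definition}

Call $f\ge0$ {\em $\eps$-stable} if $f(X)\le e^\eps f(X')$ for all neighbors. Sums, averages and minima preserve $\eps$-stability. A {\em private test} on $m$ points is a function $\phi:\X^m\to[0,1]$, the probability of declaring $P_1$, such that $\phi$ and $1-\phi$ are $\eps$-stable. Let
\[
\err(m)=\inf_\phi\ \{\E_0\phi+\E_1(1-\phi)\},\qquad\err(0)=1.
\]

\subsection{Concentration inequalities}

We use two standard facts \cite{BLM13}. {\em Hoeffding's lemma} says that $\log\E e^{\xi}\le\E\xi+c^2/8$ if $\xi$ lies in an interval of length $c$. The {\em Efron--Stein inequality} says that $\Var\,V\le\sum_i\E(V-V_i)^2$ whenever $V$ is a bounded function of independent variables and $V_i$ is a function of all but the $i$th. We also need a lower bound on the mass of a random walk near the origin. Throughout, $\chi(z)=e^z-1-z\ge0$.

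\begin{lemma}\label{lem.walk}
Let $\xi,\xi_1,\xi_2,\dots$ be bounded, i.i.d.\ and of mean zero, and let $S_j=\xi_1+\dots+\xi_j$. Suppose that $0<s\le1$, $C>0$, $\E e^{\xi}\le e^C$ and $\E e^{-s\xi}\le e^C$. Let $\psi(x)=\min\{e^x,e^{-sx}\}$ and $\Lambda=(j+1)C$. Then
\[
\E\psi(S_j)\ge\frac{e^{-C}}{250(1+\Lambda)^2}.
\]
\end{lemma}

\begin{proof}
Let $S=S_{j+1}$ and $p=\Pr[S\ge-1]>0$. Since $\E S=0$, we have $\E[S;S\ge-1]\ge1-p$, and Jensen's inequality gives $e^\Lambda\ge\E e^S\ge pe^{(1-p)/p}$. Using $\log(1/p)\le1/(2p)$ we get $p\ge2p_1$, where $p_1=1/(4(1+\Lambda))$. The same argument for $-sS$ gives $\Pr[S\le1/s]\ge2p_1$.

Suppose first that $\Pr[-1\le S\le1/s]\ge p_1$. Then $\E\psi(S)\ge p_1/e$. Since $\E\psi(x+\xi)\le e^C\psi(x)$ for every $x$, the lemma follows.

Otherwise, $\Pr[S<-1]$ and $\Pr[S>1/s]$ both exceed $p_1$, and their sum is at least $3/4$. So for $f(x)=[sx]_0^1$,
\[
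\Var f(S)\ge\Pr[f(S)=0]\,\Pr[f(S)=1]\ge3p_1/8.
\]
Given $y$, let $z=y$ if $y\ge0$ and $z=-sy$ otherwise. Then $|f(x+y)-f(x)|\le\min\{1,z\}$. This difference vanishes unless $-z<x<1/s$ (when $y\ge0$) or $0<sx<1+z$ (when $y<0$), and in both cases $\psi(x)\ge e^{-1-z}$. Also
\[
e^{-z}\chi(z)=\int_0^zve^{-v}\,dv\ge(1-2/e)\min\{1,z^2\}\ge\tfrac14\min\{1,z^2\}.
\]
Hence $(f(x+y)-f(x))^2\le4e\,\psi(x)(\chi(y)+\chi(-sy))$. Each of $\E\chi(\xi)$ and $\E\chi(-s\xi)$ is at most $e^C-1\le Ce^C$, so Efron--Stein gives
\[
3p_1/8\le(j+1)\,\E\bigl(f(S_j+\xi)-f(S_j)\bigr)^2\le8e\,\Lambda e^C\,\E\psi(S_j).
\]
This suffices, because $256e/3<250$.
\end{proof}

\section{Offline private change-point detection}\label{s.offline}

Table~\ref{tab.offline} compares the results of this section with earlier guarantees. We identify the optimal statistic, then give the algorithm and its analysis, and then turn to lower bounds and to the comparison with testing.

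\begin{table}[H]
\centering
\begin{tabular}{lll}\hline
 & Assumption & Error $\alpha$ at failure probability $\beta$\\\hline
\cite{CKMTZ18} & $A<\infty$ & at most \eqref{eq.old}\\
\cite{CKMSU19} & none & $O(SC_\eps\log(1/\beta))$\\
\Offline & none & at most $(\log(1/\beta)+13)/(2C_\eps)+1$\\
Every private algorithm & $n>2\alpha+1$ & at least $(\log(1/\beta)-2\log\log(e/\beta)-7)/(2C_\eps)-1$\\\hline
\end{tabular}
\caption{\small Offline accuracy guarantees.}\label{tab.offline}
\end{table}

\subsection{The private Chernoff information}

\begin{lemma}\label{lem.clamp}
Let $s\in(0,1]$ and $t\in[0,1]$. There is $a\in[-\eps,0]$ such that $h=[L/(s+t)]_a^{a+\eps}$ satisfies $\E_0e^{sh}=\E_1e^{-th}=:Z$. Moreover, there are random points $y_0\sim Q_0:=e^{sh}P_0/Z$ and $y_1\sim Q_1:=e^{-th}P_1/Z$ with
\begin{equation}\label{eq.coupling}
h(y_1)-h(y_0)=\eps\,\mathbb I\{y_0\neq y_1\}.
\end{equation}
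In particular, $(f-h)(y_0)\ge(f-h)(y_1)$ whenever $\Delta(f)\le\eps$.
\end{lemma}

\begin{proof}
The difference $\E_0e^{sh}-\E_1e^{-th}$ is continuous in $a$, nonpositive at $a=-\eps$ and nonnegative at $a=0$, so it has a zero. Where $Q_1>Q_0$ we have $L>(s+t)h$, and so $h=a+\eps$. Where $Q_1<Q_0$ we likewise have $h=a$. Thus the maximal coupling of $Q_0$ and $Q_1$ satisfies \eqref{eq.coupling}.
\end{proof}

\begin{lemma}\label{lem.opt}
We have $0<C_\eps\le\eps$. The supremum in \eqref{eq.C} is attained at some $s,t>0$ with $\max\{s,t\}=1$, and at the function $h$ of Lemma~\ref{lem.clamp}, so that $Z=e^{-C_\eps}$. For this choice, write $H(X)=\sum_ih(x_i)$. There is a random point $w$ with $\E h(w)=0$ such that, if $W$ consists of $m$ independent copies of $w$, every $\eps$-stable $f$ on $\X^m$ satisfies
\begin{equation}\label{eq.transport}
\E_0f\ge Z^m\,\E[f(W)e^{-sH(W)}],\qquad \E_1f\ge Z^m\,\E[f(W)e^{tH(W)}].
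\end{equation}
Moreover, $\E h(y_0)\le0\le\E h(y_1)$, with $w=y_0$ if $s<1$ and $w=y_1$ if $t<1$.
\end{lemma}

\begin{proof}
A shifted multiple of an indicator gives $f$ with $\Delta(f)\le\eps$ and $\E_0f<0<\E_1f$. Taking $s=t$ small shows $C_\eps>0$. Any triple $(f,s,t)$ of positive value in \eqref{eq.C} has $s,t>0$, and $f$ takes both signs. So we may assume $|f|\le\eps$, which gives $C_\eps\le\eps$. The supremum over such $f$ is Lipschitz in $(s,t)$, and is therefore maximized at some $s,t>0$. Replacing $(f,s,t)$ by $(cf,s/c,t/c)$ with $c=\max\{s,t\}$ shows that we may take $\max\{s,t\}=1$. For these $s,t$ and any admissible $f$, Jensen's inequality and Lemma~\ref{lem.clamp} give
\[
\frac1s\log\frac{\E_0e^{sf}}Z+\frac1t\log\frac{\E_1e^{-tf}}Z\ \ge\ \E(f-h)(y_0)-\E(f-h)(y_1)\ \ge\ 0.
\]
So $h$ is optimal.

If $\E_0e^{s'h}<Z$ for some $s'\in[0,1]$, then $(h+c,s',t)$ would have value larger than $C_\eps$ for small $c>0$. Hence $s$ minimizes $s'\mapsto\E_0e^{s'h}$ on $[0,1]$. The derivative at $s$ is $Z\,\E h(y_0)$, so $\E h(y_0)\le0$, with equality if $s<1$. Symmetrically $\E h(y_1)\ge0$, with equality if $t<1$.

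Let $w$ be $y_0$ or $y_1$ according to an independent coin, biased so that $\E h(w)=0$. Take $w=y_0$ if $s<1$ and $w=y_1$ if $t<1$. By \eqref{eq.coupling},
\[
\eps\,\mathbb I\{w\ne y_0\}=s(h(w)-h(y_0)),\qquad \eps\,\mathbb I\{w\neq y_1\}=t(h(y_1)-h(w)).
\]
For $m$ independent copies $(Y_0,W,Y_1)$, stability gives $f(Y_0)e^{-sH(Y_0)}\ge f(W)e^{-sH(W)}$. Since $\E_0f=Z^m\E[f(Y_0)e^{-sH(Y_0)}]$, the first inequality of \eqref{eq.transport} follows. The second is symmetric.
\end{proof}

For the rest of Section~\ref{s.offline}, $h,s,t,H,w$ are as in Lemma~\ref{lem.opt} and $C=C_\eps$.

To interpret $C_\eps$, recall that $I_{ch}=\sup_{0<\lambda<1}-\log\int P_0^{1-\lambda}P_1^\lambda$. H\"older's inequality with $\lambda=s/(s+t)$ gives $C_\eps\le I_{ch}$. Taking $f=L$ in \eqref{eq.C}, with $s=\lambda$ and $t=1-\lambda$, gives equality when $\eps\ge A$. Taking $f=\eps L/A$ and $s=t=\min\{1,4C_{KL}/(A\eps)\}$, Hoeffding's lemma gives
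\[
\frac1{2C_\eps}\le\max\left\{\frac{A^2}{4C_{KL}^2},\ \frac{A}{C_{KL}\,\eps}\right\}.
\]
So our coefficient of $\log(1/\beta)$ is always at most a quarter of the one in \eqref{eq.old}.

\begin{example}\label{ex.sym}
Suppose that $L$ under $P_1$ has the law of $-L$ under $P_0$. This holds for two Gaussians of equal variance, and for Bernoulli distributions with means $p$ and $1-p$. Then
\[
C_\eps=-\log\E_0\exp\left(\tfrac12[L]_{-\eps}^{\eps}\right).
\]
\end{example}

Indeed, for $s=t=1$ the function $h=\frac12[L]_{-\eps}^\eps$ satisfies Lemma~\ref{lem.clamp}, and $\E h(y_0)=-\E h(y_1)\le0$. So the proof of \eqref{eq.transport} applies. Together with Jensen's inequality it gives $\E_0e^{s'f}\ge Ze^{s'\E f(w)}$ and $\E_1e^{-t'f}\ge Ze^{-t'\E f(w)}$ for every admissible $(f,s',t')$, and one of these is at least $Z$.

\subsection{Offline algorithm}

The algorithm uses two ideas. First, it selects an interval of length about $2\alpha$, by comparing candidates on the left of the interval with candidates on its right. Any comparison between $k^*$ and a candidate on the opposite side then rests on about $2\alpha$ data points or more. A noisy argmax, in contrast, must defeat candidates at distance only $\alpha$.

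Second, the algorithm avoids the factor of two that normalization normally costs in the privacy parameter. It computes a flat distribution $r$ using only part of the budget, and then {\em caps} each probability by a function $q$ that decays at the full rate. The caps touch so little mass that the normalizing constant hardly moves.

The algorithm takes a statistic $u$, defined on sequences of any length, and an exponent $\nu$. The default is $u=H$ and $\nu=3$. Other statistics are needed only in Section~\ref{s.testing}.

\begin{algorithm}[H]
\caption{Offline detector with capped probabilities: \Offline$(X,P_0,P_1,\eps,\alpha;u,\nu)$}\label{alg.offline}
\begin{algorithmic}
\State Set $m=2\alpha+1$, $b=\lceil1/C_\eps\rceil$, $M=\lfloor(m+1)/b\rfloor-1$, $N=\lfloor(n-1)/b\rfloor$ and $k_i=1+ib$
\State If $n\le m$ or $M\le0$, output $\min\{n,\alpha+1\}$ and stop
\State Let $U_{ij}=u(x_{k_i},\dots,x_{k_j-1})$ for $0\le i$ and $i+M\le j\le N$
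\For{$l=0,\dots,N-M$}
\State $B_{il}=\sum_{j=l+M}^Ne^{-U_{ij}/\nu}$ for $0\le i\le l$;\qquad $O_l=\sum_{i=0}^l1/B_{il}$;\qquad $F_l=O_l/(1+O_l)$
\EndFor
\State Set $F_{-1}=0$ and $F_{N-M+1}=1$
\For{$l=0,\dots,N-M+1$}
\State $r_l=F_l-F_{l-1}$;\qquad $q_l=\frac43\,12^{\nu-1}\min\{F_l,1-F_{l-1}\}^\nu$
\EndFor
\State Find $\lambda$ such that the numbers $p_l=\min\{\lambda r_l,q_l\}$ sum to $1$
\State Sample $l\sim p$ and output $\tilde k=[k_{l-1}+1+\alpha]_1^n$
\end{algorithmic}
\end{algorithm}

When $n>m$ we have $N\ge M$. We will also use
\begin{equation}\label{eq.grid}
(b-1)C<1\le bC,\qquad m-2(b-1)\le Mb\le m+1-b.
\end{equation}
In the default case, let $\ell(k)=\sum_{i\ge k}h(x_i)$ and $\omega_i=e^{\ell(k_i)/3}$. Then $O_l=A_l/B_l$, where $A_l=\sum_{i\le l}\omega_i$ and $B_l=\sum_{j\ge l+M}\omega_j$. Given the values $h(x_i)$, the algorithm thus needs only prefix sums, and one sort to find $\lambda$.

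\subsection{Privacy and accuracy}

\begin{lemma}[Capping]\label{lem.cap}
Let $r_l(z),q_l(z)>0$ be finitely many functions on an interval, with $\sum_lr_l=1$. Suppose that each $\log r_l$ is $\frac23$-Lipschitz, that each $\log q_l$ is $1$-Lipschitz, and that for every $z$,
\[
\sum_{l:\ q_l<\frac43r_l}r_l\le\frac16.
\]
Then there is a unique $\lambda(z)$ for which the numbers $p_l=\min\{\lambda r_l,q_l\}$ sum to $1$, and each $\log p_l$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
The function $\Phi_z(\lambda)=\sum_l\min\{\lambda r_l,q_l\}$ is continuous and nondecreasing. It is strictly increasing on $[0,\frac43]$, and $\Phi_z(1)\le1\le\Phi_z(\frac65)$. So $\lambda(z)$ is unique and lies in $[1,\frac65]$.

Let $\eta=|z'-z|\le1/20$, and mark values at $z'$ by primes. Let $\mathcal G=\{l:q_l\ge\frac43r_l\}$ and $\rho=\sum_{l\notin\mathcal G}r_l\le\frac16$. For $l\in\mathcal G$ we have $p_l=\lambda r_l$ and, since $e^{2\eta}\le10/9$,
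\[
e^{\eta/3}\lambda r_l'\le\tfrac65e^{\eta}r_l\le\tfrac43e^{-\eta}r_l\le q_l'.
\]
Also $\sum_{l\in\mathcal G}r_l'\ge1-e^{2\eta/3}\rho$. For $l\notin\mathcal G$ we have $\min\{e^{\eta/3}\lambda r'_l,q'_l\}\ge e^{-\eta}p_l$, and $\sum_{l\notin\mathcal G}p_l\le\lambda\rho$. Subtracting $1=\lambda(1-\rho)+\sum_{l\notin\mathcal G}p_l$, we obtain
\begin{align*}
\Phi_{z'}(e^{\eta/3}\lambda)-1&\ge\lambda e^{\eta/3}(1-e^{2\eta/3}\rho)-\lambda(1-\rho)-(1-e^{-\eta})\lambda\rho\\
&=\lambda\left(e^{\eta/3}-1-2\rho\sinh\eta\right)\ \ge\ 0.
\end{align*}
The last step uses $e^{\eta/3}-1\ge\eta/3+\eta^2/18$ and $\sinh\eta\le\eta+\eta^2/6$. Hence $\lambda'\le e^{\eta/3}\lambda$. By symmetry and subdivision, $\log\lambda$ is $\frac13$-Lipschitz. So $\log p_l$ is the minimum of two $1$-Lipschitz functions.
\end{proof}

\begin{theorem}\label{thm.priv}
\Offline\ is well defined and $\eps$-differentially private on arbitrary data, both for $u=H$ with $\nu=3$, and for any $u$ of sensitivity at most $\eps$ with $\nu=8$.
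\end{theorem}

\begin{proof}
Fix neighbors $X,X'$. Interpolate linearly between the arrays $U(X)$ and $U(X')$ with a parameter $z\in[0,\eps]$, so that each $U_{ij}$ is $1$-Lipschitz in $z$. It suffices to check the hypotheses of Lemma~\ref{lem.cap}.

The logarithms of $B_{il}$, $O_l$, $1+O_l$, $F_l$ and $1-F_l$ are $\frac1\nu$-Lipschitz. So $\log q_l$ is $1$-Lipschitz, and the first and last $\log r_l$ are $\frac1\nu$-Lipschitz. For the remaining $l$,
\[
r_l=\frac{O_l-O_{l-1}}{(1+O_l)(1+O_{l-1})},\qquad O_l-O_{l-1}=\frac1{B_{ll}}+\sum_{i<l}\frac{e^{-U_{i,l+M-1}/\nu}}{B_{il}B_{i,l-1}}.
\]
Thus $r_l>0$ and $\log r_l$ is $\frac5\nu$-Lipschitz, which is enough for $\nu=8$. In the default case,
\[
r_l=\frac{\omega_lB_{l-1}+A_{l-1}\omega_{l+M-1}}{(A_l+B_l)(A_{l-1}+B_{l-1})}.
\]
Here each $\log\omega_i$ has derivative either $0$ or a common value $c$, with $|c|\le\frac13$. The numerator and denominator are quadratic forms in $\omega$ with nonnegative coefficients, so both have logarithmic derivative between $0$ and $2c$. Hence $\log r_l$ is $\frac23$-Lipschitz.

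Finally, let $v_l=\min\{F_l,1-F_{l-1}\}\ge r_l$. If $v_l\ge\frac1{12}$, then $q_l\ge\frac43v_l\ge\frac43r_l$. By telescoping, the indices with $F_l<\frac1{12}$ have total $r$-mass at most $\frac1{12}$, and so do those with $1-F_{l-1}<\frac1{12}$.
\end{proof}

For accuracy we use only the caps $p_l\le q_l$.

\begin{lemma}\label{lem.acc}
Let $n>m$ and $M\ge1$. Suppose that $\rho,\theta>0$ and that, for every integer $d\ge0$, both $\E_0\min\{1,e^u\}$ and $\E_1\min\{1,e^{-u}\}$ are at most $\rho e^{-\theta d}$ on $(M+d)b$ points. Then \Offline\ is $(\alpha,\beta)$-accurate with
\[
\beta=\frac{\frac83\,12^{\nu-1}\,\rho}{(1-e^{-\theta/\nu})^\nu(1-e^{-\theta})}.
\]
\end{lemma}

\begin{proof}
Since $(M+1)b\le m+1$, the index $l$ gives $|\tilde k-k^*|\le\alpha$ whenever $k_{l-1}<k^*<k_{l+M}$.

Let $j=\lfloor(k^*-1)/b\rfloor$. The indices with $k_{l+M}\le k^*$ have the form $l=j-M-d$ with $d\ge0$. For these, $B_{il}\ge e^{-U_{ij}/\nu}$, and so
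\[
F_l\le\min\{1,O_l\}\le\sum_{i\le l}\min\{1,e^{U_{ij}}\}^{1/\nu}.
\]
Each $U_{ij}$ here depends on $(j-i)b$ pre-change points. Minkowski's inequality gives
\[
(\E F_l^\nu)^{1/\nu}\le\sum_{d'\ge d}(\rho e^{-\theta d'})^{1/\nu}=\frac{(\rho e^{-\theta d})^{1/\nu}}{1-e^{-\theta/\nu}}.
\]
Summing $\E q_l\le\frac43\,12^{\nu-1}\E F_l^\nu$ over $d$ bounds the probability of these indices by $\beta/2$.

Now let $i=\lceil(k^*-1)/b\rceil$. The indices with $k_{l-1}\ge k^*$ have the form $l=i+1+d$ with $d\ge0$. For these, $O_{l-1}\ge1/B_{i,l-1}$, and so
\[
1-F_{l-1}\le\min\{1,B_{i,l-1}\}\le\sum_{j\ge i+M+d}\min\{1,e^{-U_{ij}}\}^{1/\nu}.
\]
Each $U_{ij}$ here depends on $(j-i)b$ post-change points, and the same calculation gives $\beta/2$.
\end{proof}

\begin{theorem}\label{thm.acc}
For all $P_0\neq P_1$, $\eps>0$, $n$ and $\alpha$, the default \Offline\ is $(\alpha,\beta)$-accurate with $\beta=2^{18}e^{-(2\alpha+1)C_\eps}$.
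\end{theorem}

\begin{proof}
If $n\le m$, the algorithm never fails. If $M\le0$, then $mC<2$ by \eqref{eq.grid} and the claim is vacuous. Otherwise, use $\min\{1,e^H\}\le e^{sH}$ and $\min\{1,e^{-H}\}\le e^{-tH}$. On $(M+d)b$ points, the expectations of the right-hand sides under $P_0$ and $P_1$ respectively equal $e^{-(M+d)bC}\le e^{2-mC}e^{-d}$. Apply Lemma~\ref{lem.acc} with $\rho=e^{2-mC}$ and $\theta=1$, and note that
\[
384\,e^2(1-e^{-1/3})^{-3}(1-e^{-1})^{-1}<2\cdot10^5<2^{18}.\qedhere
\]
\end{proof}

The proof uses only independence and the two exponential moments. So the guarantee persists under a misspecified change, provided that $h(x_i)$ is stochastically smaller than hypothesized before $k^*$ and stochastically larger from $k^*$ on.

\subsection{A matching lower bound}

\begin{lemma}\label{lem.super}
For all integers $m,j\ge0$, with $\Lambda=(j+1)C$,
\[
\err(m+j)\ge\frac{e^{-\Lambda}}{250(1+\Lambda)^2}\,\err(m).
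\]
\end{lemma}

\begin{proof}
Let $\phi$ be a private test on $m+j$ points. Let $W$ consist of $j$ copies of $w$, and let $\Psi=\min\{e^{-sH(W)},e^{tH(W)}\}$. Then $\phi'(X)=\E[\phi(X,W)\Psi]/\E\Psi$ is a private test on $m$ points. Applying \eqref{eq.transport} in the last $j$ coordinates gives
\[
\E_0\phi+\E_1(1-\phi)\ge e^{-jC}\,\E\Psi\cdot\bigl(\E_0\phi'+\E_1(1-\phi')\bigr).
\]
Taking $f\equiv1$ in \eqref{eq.transport} shows that $\E e^{-sh(w)}$ and $\E e^{th(w)}$ are at most $e^C$. So Lemma~\ref{lem.walk} bounds $\E\Psi$ from below. We apply it with $\xi=h(w)$ if $t=1$, and otherwise with $\xi=-h(w)$ and $t$ in place of $s$.
\end{proof}

\begin{theorem}\label{thm.lower}
Let $n>2\alpha+1$ and $\Lambda=(2\alpha+2)C_\eps$. Every $(\eps,\delta)$-differentially private, $(\alpha,\beta)$-accurate algorithm satisfies
\[
\beta+\frac{\delta}{e^\eps-1}\ \ge\ \frac{\err(2\alpha+1)}2\ \ge\ \frac{e^{-\Lambda}}{500(1+\Lambda)^2}.
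\]
\end{theorem}

\begin{proof}
Given $m=2\alpha+1$ points, append $n-m$ fresh samples from $P_1$, run the algorithm, and declare $P_1$ if $\tilde k\le\alpha+1$. The two hypotheses correspond to $k^*=m+1$ and $k^*=1$, so this test $\phi$ has total error at most $2\beta$. With $\eta=\delta/(e^\eps-1)$, both $\phi+\eta$ and $1-\phi+\eta$ are $\eps$-stable. Hence $(\phi+\eta)/(1+2\eta)$ is a private test with total error at most $2\beta+2\eta$. The second inequality is Lemma~\ref{lem.super} together with $\err(0)=1$.
\end{proof}

In particular, allowing $\delta\le\beta(e^\eps-1)$ changes the lower bound by at most a factor of two.

\begin{corollary}
Let $0<\beta<1$, and let $\alpha^*$ be the least integer $\alpha\ge0$ with $\beta^*_\eps(n,\alpha)\le\beta$. If $n>2\alpha^*+1$, then
\[
\frac{\log(1/\beta)-2\log\log(e/\beta)-7}{2C_\eps}-1\ \le\ \alpha^*\ \le\ \frac{\log(1/\beta)+13}{2C_\eps}+1.
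\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorems~\ref{thm.priv} and~\ref{thm.acc}, since $2^{18}<e^{13}$. For $\Lambda=(2\alpha^*+2)C_\eps$, Theorem~\ref{thm.lower} gives $\log(1/\beta)\le\Lambda+2\log(1+\Lambda)+7$. Either $\Lambda\ge\log(1/\beta)$ or $1+\Lambda\le\log(e/\beta)$, and the lower bound follows in both cases.
\end{proof}

\subsection{Localization versus testing}\label{s.testing}

We now remove the polynomial gap when $\eps$ is bounded.

\begin{theorem}\label{thm.equiv}
For every $\eps_0>0$ there is a constant $K$ such that, for all $P_0\neq P_1$, $\eps\le\eps_0$ and $n>2\alpha+1$,
\[
\tfrac12\,\err(2\alpha+1)\ \le\ \beta_\eps^*(n,\alpha)\ \le\ K\,\err(2\alpha+1).
\]
\end{theorem}

The proof runs \Offline\ on statistics made from a nearly optimal test, so it makes no claim about running time. The main step is to show that any test can be improved geometrically with extra samples. Below, $c,K,K_1,K_2$ are positive constants depending only on $\eps_0$, and $c,K$ may change from line to line.

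\begin{lemma}\label{lem.decay}
Let $\eps\le\eps_0$, $m\ge1$ and $j\ge0$. There is a statistic $u$ on $m+j$ points with $\Delta(u)\le\eps$ and
\[
\E_0\min\{1,e^u\}+\E_1\min\{1,e^{-u}\}\le Ke^{-jC/2}\,\err(m).
\]
\end{lemma}

\begin{proof}
{\em Moments of $h$.} We have $|h|\le\eps_0$, $C\le\eps_0$, and $cz^2\le\chi(z)\le Kz^2$ for $|z|\le\eps_0$. By the definition of $Q_0$,
\begin{equation}\label{eq.chi}
\E\chi(-sh(y_0))=e^C-1+s\,\E h(y_0)\le e^C-1.
\end{equation}
If $s<1$, then $t=1$, $w=y_0$, and \eqref{eq.chi} is an equality. Hence
\[
Ks^2\,\E h(w)^2\ge e^C-1\ge\E\chi(h(w))\ge c\,\E h(w)^2.
\]
As $C>0$, this gives $s\ge c$. Symmetrically $t\ge c$. Now \eqref{eq.chi} and $P_0\le e^{\eps_0}Q_0$ give $\E_0h^2\le KC$, and so $\E_0e^{h^2/\eps_0}\le e^{K_1C}$ for some $K_1$.

{\em Two stable functions.} Put $K_2=K_1+2$, $\Lambda=(m+j)C$ and $\kappa=e^{jC/2+\eps_0K_2}$. Let $V(X)=\sum_ih(x_i)^2/\eps_0$, which has sensitivity at most $\eps$. Choose a private test $\phi$ on $m$ points with total error at most $2\,\err(m)$. Let $J$ be a uniformly random $j$-subset of $[m+j]$, with complement $\bar J$, and define
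\begin{align*}
f_0(X)&=\kappa\,\E_J\bigl[\phi(X_{\bar J})e^{sH(X_J)}\bigr]+e^{s(H(X)-\Lambda/4)}+e^{V(X)-K_2\Lambda},\\
f_1(X)&=\kappa\,\E_J\bigl[(1-\phi(X_{\bar J}))e^{-tH(X_J)}\bigr]+e^{-t(H(X)+\Lambda/4)}.
\end{align*}
Both are $\eps$-stable, because a changed entry lies in only one of $J$ and $\bar J$. By independence,
\[
\E_0f_0+\E_1f_1\le2\kappa e^{-jC}\err(m)+3e^{-(1+c)\Lambda}\le Ke^{-jC/2}\,\err(m).
\]
The last step uses $e^{-(1+c)mC}\le K\,\err(m)$, which follows from Lemma~\ref{lem.super} and $C\le\eps_0$.

We claim that $f_0+f_1\ge1$ everywhere. This is clear unless $|H(X)|\le\Lambda/4$ and $V(X)\le K_2\Lambda$. In that case $H(X_J)$, as a function of $J$, has mean of absolute value at most $jC/4$ and variance at most $\frac j{m+j}\sum_ih(x_i)^2\le\eps_0K_2jC$. Therefore
\[
\E_J|H(X_J)|\le jC/4+\sqrt{\eps_0K_2jC}\le\log\kappa,
\]
and $f_0+f_1\ge\kappa\,\E_Je^{-|H(X_J)|}\ge1$ by Jensen's inequality.

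{\em The statistic.} Let $u=\log\min\{1,2e^\eps f_0\}-\log\min\{1,2e^\eps f_1\}$. If the first term is nonzero at one of two neighbors, then $f_0<\frac12<f_1$ at both, so the second term vanishes at both. Thus $\Delta(u)\le\eps$. Since at most one term is nonzero at any point, we also have $\min\{1,e^u\}\le2e^\eps f_0$ and $\min\{1,e^{-u}\}\le2e^\eps f_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.equiv}]
The lower bound is in Theorem~\ref{thm.lower}. Let $m=2\alpha+1$. If $M\le0$, then $mC<2$, so $\err(m)\ge c$ by Lemma~\ref{lem.super} and we are done. Otherwise, define $u$ on $(M+d)b$ points by Lemma~\ref{lem.decay}, with $(Mb,db)$ in place of $(m,j)$. Run \Offline\ with this $u$ and $\nu=8$. It is private by Theorem~\ref{thm.priv}. Lemma~\ref{lem.acc} with $\theta=\frac12$ bounds its failure probability by $K\,\err(Mb)$. By \eqref{eq.grid} we have $0\le(m-Mb)C<2$, so $\err(Mb)\le K\,\err(m)$ by Lemma~\ref{lem.super}.
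\end{proof}

The dependence on $\eps_0$ cannot be removed.

\begin{theorem}\label{thm.counter}
Let $P_0$ be uniform on $\{0,1\}$ and let $P_1$ be the point mass at $0$. Put $m=2\alpha+1$, $n=2m$ and $\eps=m\log2$. Then $\beta^*_\eps(n,\alpha)/\err(m)\to\infty$ as $\alpha\to\infty$.
\end{theorem}

\begin{proof}
Report whether all entries are zero, flipping the answer with probability $1/(1+e^\eps)$. This private test shows that $\err(m)\le3\cdot2^{-m}$.

Fix an integer $R\ge1$, and define $z_0=1$ and $z_{i+1}=R\,2^{z_i+1}+1$. Let $m\ge z_{2R+1}+\log_2(4R)$, and suppose that a private algorithm is $(\alpha,R2^{-m})$-accurate. Put $a=\tilde k-\alpha$, so that the algorithm succeeds exactly when $a\le k^*<a+m$. Let $\mathbf 0$ be the zero database, and let $\mathbf e_v$ have a single $1$ in position $v$. Then $\Pr_k[X=\mathbf e_v]=2^{1-k}$ for $v<k$.

Fix $0\le i\le2R$, and write $z=z_i$ and $z'=z_{i+1}$. Accuracy at $k^*=m+z$ gives
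\[
\sum_{v<z'}\Pr[a\le z\mid\mathbf e_v]\le R\,2^{z-1}.
\]
The sum has $R\,2^{z+1}$ terms, so some $v<z'$ has $\Pr[a\le z\mid\mathbf e_v]\le\frac14$. Accuracy at $k^*=z'$ gives $\Pr[a>z'\mid\mathbf e_v]\le R\,2^{z'-1-m}\le\frac14$. Hence $\Pr[z<a\le z'\mid\mathbf e_v]\ge\frac12$, and privacy gives $\Pr[z<a\le z'\mid\mathbf 0]\ge2^{-m-1}$.

Summing over $i$ yields $\Pr[a>1\mid\mathbf 0]>R2^{-m}$, which contradicts accuracy at $k^*=1$. So the ratio is at least $R/3$ for all large $\alpha$.
\end{proof}

\section{Online private change-point detection}

An online algorithm reads $x_1,x_2,\dots$ and halts at a time $\tau$, when it may report an estimate $\tilde k$. It is $\eps$-differentially private if, for each $j$, its output through time $j$ is an $\eps$-differentially private function of $x_1,\dots,x_j$. Its {\em average run length} is $\E_0\tau$. The delays in the senses of Pollak and Lorden are
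\[
\mathrm{PD}=\sup_k\E_{\Pr_k}[\tau-k+1\mid\tau\ge k]\ \le\ \mathrm{LD}=\sup_k\sup_{x_1,\dots,x_{k-1}}\E_{\Pr_k}[\tau-k+1\mid\tau\ge k,\,x_1,\dots,x_{k-1}].
\]
For deterministic rules, LD is Lorden's usual criterion. For randomized rules the conditioning on $\tau\ge k$ is essential, since otherwise one could make the delay trivial by halting at time $1$ with probability close to one.

The next lemma restates the construction of \cite{JGBFR26} in the form that we need.

\begin{lemma}\label{lem.D}
There is $g$ with $\Delta(g)\le\eps$, $\E_0e^g=1$ and $\E_1g=D_\eps>0$, such that $\E_0f\ge\E_1[fe^{-G}]$ for every $\eps$-stable $f$, where $G(X)=\sum_ig(x_i)$.
\end{lemma}

\begin{proof}
Let $g$ be the function of Lemma~\ref{lem.clamp} for $s=1$ and $t=0$. Then $Z=1$ and $y_1\sim P_1$. If $\Delta(f)\le\eps$, then $\log\E_0e^f\ge\E(f-g)(y_0)\ge\E_1(f-g)$, so $g$ attains \eqref{eq.D}. A small multiple of an indicator shows that $D_\eps>0$. For $\eps$-stable $f$, \eqref{eq.coupling} gives $\E_0f=\E[f(Y_0)e^{-G(Y_0)}]\ge\E[f(Y_1)e^{-G(Y_1)}]$.
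\end{proof}

\Online\ tests a sliding window of length $n=Rd$ every $d$ steps, where $R\ge\max\{2,\sqrt\eps\}$ is an integer. Running a stopping rule and then the offline estimator would split the privacy budget between them. We instead take a {\em minimum} of two stable functions, for which the budgets do not add.

\begin{algorithm}[H]
\caption{Online detector with capped probabilities: \Online$(X,P_0,P_1,\eps,\alpha,R,d,T)$}\label{alg.online}
\begin{algorithmic}
\State Set $n=Rd$ and $\eps'=\eps/(1+9/R)$, and take $g$ from Lemma~\ref{lem.D} at level $\eps'$
\For{$j=n,\ n+d,\ n+2d,\dots$}
\State $G_j=\sum_{i=j-n+1}^jg(x_i)$;\qquad $\sigma_j=\bigl(1+R^2e^{-(G_j-T)/R^2}\bigr)^{-1}$
\State Let $p_j$ be the output law of \Offline$(\cdot,P_0,P_1,\eps',\alpha)$ on the last $\min\{j,2n\}$ points
\State For each position $k$ among these points, set $\pi_j(k)=\min\{\sigma_jp_j(k),\ e^{G_j-T}\}$
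\State Halt and output $k$ with probability $\pi_j(k)$; continue with probability $1-\Pi_j$, where $\Pi_j=\sum_k\pi_j(k)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.onlinepriv}
\Online\ is $\eps$-differentially private on arbitrary data.
\end{theorem}

\begin{proof}
Both $\sigma_j$ and $1-\sigma_j$ are $(\eps'/R^2)$-stable. So $\pi_j(k)$ and $\Pi_j$ are $\eps'(1+R^{-2})$-stable.

We claim that $1-\Pi_j$ is $(4\eps'/R^2)$-stable. Consider two neighbors. If $G_j\ge T$ on both, then $\Pi_j=\sigma_j$ on both and the claim holds. Otherwise $G_j\le T+\eps'$ on both, and on both
\[
\frac{\Pi_j}{1-\Pi_j}\le\frac{\sigma_j}{1-\sigma_j}\le\frac e{R^2}.
\]
The derivative of $\log(1-\Pi)$ with respect to $\log\Pi$ is $-\Pi/(1-\Pi)$. So $\log(1-\Pi_j)$ changes by at most $e(1+R^{-2})\eps'/R^2\le4\eps'/R^2$, as claimed.

The probability of a transcript is a product of factors $1-\Pi_j$ and at most one factor $\pi_j(k)$. One data point affects at most $2R$ rounds. The total privacy loss is therefore at most $\eps'(1+R^{-2}+8/R)\le\eps$.
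\end{proof}

\begin{theorem}\label{thm.onlineacc}
Fix $P_0\neq P_1$ and $\eps,\eta>0$. There is a constant $K$ such that, for all $\gamma\ge1$ and $\beta\in(0,1)$, the parameters of \Online\ can be chosen so that the following hold with
\[
\Gamma=(1+\eta)\frac{\log\gamma}{D_\eps}+K\log\frac2\beta,\qquad \alpha\le(1+\eta)\frac{\log(1/\beta)}{2C_\eps}+K.
\]
\begin{enumerate}
\item The average run length is at least $\gamma$, and $\mathrm{LD}\le\Gamma$.
\item For every $k^*$, with probability at least $1-\beta-k^*/\gamma$, both $0\le\tau-k^*\le\Gamma$ and $|\tilde k-k^*|\le\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Parameters.} Scaling $f$ in \eqref{eq.C} and \eqref{eq.D} and using Jensen's inequality gives $C_{\eps'}\ge(\eps'/\eps)C_\eps$ and $D_{\eps'}\ge(\eps'/\eps)D_\eps$. Put $D'=D_{\eps'}-\eps^2/(8R^2)$. Fix $R$ so large that $D'\ge(1+2/R)D_\eps/(1+\eta)$ and $C_{\eps'}\ge C_\eps/(1+\eta)$. Let $T=\log(4R\gamma)$ and $\beta'=\beta/(2R)$. Choose the least $d$ and $\alpha$ such that
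\[
n=Rd\ge\frac{T+R^2\log(R^2/\beta')}{D'},\qquad 2^{18}e^{-(2\alpha+1)C_{\eps'}}\le\frac\beta{2(R+1)}.
\]
For a suitable $K$, this $\alpha$ is as stated and $n+2d\le\Gamma$.

{\em False alarms.} Since $\E_0e^{G_j}=1$, we have $\E_0\Pi_j\le2ne^{-T}$. There are at most $j/d$ rounds by time $j$, so without a change $\Pr[\tau\le j]\le j/(2\gamma)$. This gives $\E_0\tau\ge\int_0^{2\gamma}(1-x/(2\gamma))\,dx=\gamma$, and also $\Pr_{k^*}[\tau<k^*]\le k^*/\gamma$.

{\em Delay.} We always have $1-\Pi_j\le R^2e^{-(G_j-T)/R^2}$. Indeed, $\Pi_j=\sigma_j$ if $G_j\ge T$, and otherwise the right-hand side exceeds $1$. This bound depends only on the last $n$ points. If these are all post-change, Hoeffding's lemma shows that its expectation is at most $R^2e^{(T-nD')/R^2}\le\beta'$.

Let $j^*$ be the first multiple of $d$ with $j^*\ge k^*+n-1$, so that $j^*-k^*+1<n+d$. The bounds at times $j^*,j^*+n,j^*+2n,\dots$ involve disjoint post-change windows. Hence, conditionally on any past and on $\tau\ge k^*$, we have $\Pr[\tau>j^*+(i-1)n]\le(\beta')^i$ for $i\ge1$. It follows that
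\[
\mathrm{LD}\le n+d+\frac{n\beta'}{1-\beta'}\le n+2d\le\Gamma,\qquad \Pr\nolimits_{k^*}[\tau>j^*]\le\beta/2.
\]

{\em Accuracy.} There are at most $R+1$ rounds $j\in[k^*,j^*]$. In each of them, the last $\min\{j,2n\}$ points include position $k^*$ and follow the offline model. Since $\pi_j\le p_j$, Theorem~\ref{thm.acc} bounds the probability of halting in that round with $|\tilde k-k^*|>\alpha$ by $\beta/(2(R+1))$. A union bound completes the proof.
\end{proof}

The coefficient $1/(2C_\eps)$ cannot be improved online, since the proof of Theorem~\ref{thm.lower} works equally well with an infinite sequence of appended samples. The coefficient $1/D_\eps$ cannot be improved either, even if only $\tau$ is released.

\begin{theorem}\label{thm.onlinelower}
Fix $P_0\neq P_1$ and $\eps>0$. Suppose that $\Pr[\tau=j\mid x_1,\dots,x_j]$ is $\eps$-stable for each $j$, and that $\E_0\tau\ge\gamma$. Then $\mathrm{PD}\ge(1-o(1))\log\gamma/D_\eps$ as $\gamma\to\infty$, uniformly over such rules.
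\end{theorem}

\begin{proof}
Fix $\eta\in(0,1)$ and let $n=\lfloor(1-\eta)\log\gamma/D_\eps\rfloor$, with $\gamma$ so large that $1\le n<\gamma$. Without a change, some $k$ satisfies $\Pr[\tau\ge k]>0$ and $\Pr[\tau<k+n\mid\tau\ge k]\le n/\gamma$. Otherwise we would have $\E_0\tau<n\sum_{i\ge0}(1-n/\gamma)^i=\gamma$.

Let $\phi(x_k,\dots,x_{k+n-1})$ be the probability that $\tau<k+n$ given $\tau\ge k$, when the earlier points are drawn from $P_0$. The event $\tau\ge k$ does not depend on the arguments of $\phi$, so $\phi$ is $\eps$-stable. Lemma~\ref{lem.D} gives $\E_1[\phi e^{-G}]\le\E_0\phi\le n/\gamma$. Therefore
\[
\E_1\phi\le\E_1\mathbb I\{G>(1-\eta/2)\log\gamma\}+n\gamma^{-\eta/2}.
\]
The right-hand side does not depend on the rule, and it tends to zero by the law of large numbers, since $\E_1G\le(1-\eta)\log\gamma$. Finally $\mathrm{PD}\ge n(1-\E_1\phi)$, and $\eta$ was arbitrary.
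\end{proof}

Combining Theorems~\ref{thm.onlinepriv}, \ref{thm.onlineacc} (with $\beta=\frac12$) and~\ref{thm.onlinelower} gives the optimal delay.

\begin{corollary}\label{cor.online}
For all $P_0\ne P_1$ and $\eps>0$, the optimal delay of an $\eps$-differentially private rule with average run length at least $\gamma$ is $(1+o(1))\log\gamma/D_\eps$ as $\gamma\to\infty$, in the senses of both Lorden and Pollak.
\end{corollary}

\section{Numerical example}

Consider the Bernoulli change from mean $0.2$ to mean $0.8$ studied in \cite{CKMTZ18}. By Example~\ref{ex.sym}, $C_\eps=-\log(0.8e^{-\eps/2}+0.2e^{\eps/2})$ for $\eps\le\log4$. For larger $\eps$ it equals the non-private value $-\log0.8$. The table gives the coefficient of $\log(1/\beta)$ in the error.

\begin{center}
\begin{tabular}{lcccc}\hline
$\eps$ & $0.1$ & $0.5$ & $1$ & $\ge\log4$\\\hline
Bound \eqref{eq.old} & $133.3$ & $88.9$ & $88.9$ & $88.9$\\
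Optimal value $1/(2C_\eps)$ & $17.1$ & $3.91$ & $2.44$ & $2.24$\\\hline
\end{tabular}
\end{center}

These figures are evaluations of the formulas and not simulations. We have not optimized the factor $2^{18}$ in Theorem~\ref{thm.acc}.

\end{document}
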